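\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\algt}{\mathfrak{t}}
\newcommand{\algg}{\mathfrak{g}}
\newcommand{\algk}{\mathfrak{k}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mmod}{{/\!\!/\!\!/\!\!/}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Orbifold cohomology of hypertoric varieties]{Orbifold cohomology of hypertoric varieties by deletion and contraction}
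\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin and Harada described the rational Chen--Ruan cohomology ring of an orbifold hypertoric variety by generators and relations read from a hyperplane arrangement. We give a short proof of their theorem, for every regular value of the hyperk\"ahler moment map, which assumes nothing about the cohomology of hypertoric or toric varieties. One Gysin sequence, iterated over the coordinates of $\C^n$, gives the generators and relations of every sector. The structure constants of the product are Euler classes of sums of coordinate lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a short, self-contained proof of the theorem of Goldin and Harada \cite{GH} which computes the Chen--Ruan cohomology ring \cite{CR} of an orbifold hypertoric variety. Such a variety is a hyperk\"ahler quotient $M=Z/T$, where $T\subseteq T^n$ is a subtorus and $Z\subseteq T^*\C^n$ is a regular level set of its moment map \cite{BD}. The subtorus is encoded by an arrangement of $n$ hyperplanes, and the ring is expressed in terms of that arrangement. All cohomology in this paper has rational coefficients. Here is the result in outline; Theorem~\ref{thm:main} is the full statement.

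\begin{theorem}[Goldin--Harada]\label{thm:intro}
Let $M$ be an orbifold hypertoric variety, formed at any regular value, and let $\mathcal H=\{H_i\}_{i=1}^n$ be an associated simple arrangement. There is an isomorphism of graded rings
\[
H^*_{CR}(M)\cong\Q[u_1,\dots,u_n][\{\gamma_t\}_{t\in\Gamma}]\Big/\big(\mathcal I+\mathcal J+\mathcal K+\langle\gamma_{\id}-1\rangle\big),
\]
where
\begin{itemize}
\item $\Gamma\subseteq T$ is the group generated by the finite stabilizers in $T^*\C^n$;
\item $\mathcal I$ rewrites $\gamma_{t_1}\gamma_{t_2}$ as a signed monomial in the $u_i$ times $\gamma_{t_1t_2}$;
\item $\mathcal J$ records the linear relations among the weights of $T$ on $\C^n$;
\item $\mathcal K$ records which sets of hyperplanes have no common point.
\end{itemize}
\end{theorem}

A proof has two tasks: to find the cohomology of each sector $Z^t/T$, and to multiply classes from two sectors. For the first task, Goldin and Harada identify the arrangement of each sector and quote the computation of the ordinary cohomology of a hypertoric variety, due to Konno \cite{Ko1} in the smooth case and to Hausel and Sturmfels \cite{HS} in general. For the second, they use the inertial cohomology of Goldin, Holm and Knutson \cite{GHK}, its description by fixed point data, and its functoriality under transverse inclusions. Jiang and Tseng \cite{JT1} independently computed the orbifold Chow ring, for the parameters $(\alpha,0)$, using stacky arrangements. That ring can also be reached by comparison with a Lawrence toric stack \cite{JT2,Ed}.

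Much of the difficulty lies in the ordinary cohomology, for which several proofs are known. Konno studies the core. Hausel and Sturmfels use the Lawrence toric variety and its Bia\l ynicki-Birula decomposition. Fisher \cite{Fi} uses Morse theory for the norm-square of the moment map. The shortest argument we know is Proudfoot's \cite[Theorem 3.2.2]{Pr}. It replaces $Z$ by the open set $U\subseteq\C^n$ of points with finite stabilizer, and quotes two theorems on moment-angle complexes \cite{BP} to obtain the $T^n$-equivariant cohomology. Equivariant formality is then needed to pass to ordinary cohomology.

We also replace $Z$ by $U$, but then compute $H^*_T(U)$ directly. The locus $z_n=0$ in $U$ is a space of the same kind with one weight deleted. Its complement is, for the purposes of equivariant cohomology, a space of the same kind for the kernel of that weight. The Gysin sequence of this decomposition gives surjectivity of the Kirwan map and its kernel in a single induction (Theorem~\ref{thm:U}). No Betti numbers, formality or Cohen--Macaulay property are needed. The induction allows arbitrary characters of an arbitrary compact abelian group, so it covers the twisted sectors as it stands, although their actions are not effective. For the product we work on $Z$ itself, using the observation that a coordinate direction is tangent to $Z$ wherever that coordinate vanishes. Beyond the definitions of the objects involved, the proof uses only the Thom--Gysin sequence, elementary facts about equivariant cohomology, and the cohomology of line bundles on $\PP^1$.

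The ingredients have precedents. The passage from $Z$ to $U$ (Proposition~\ref{prop:model}) is known: it combines a hyperk\"ahler rotation (compare \cite{HP,JKK}), the Kempf--Ness convexity argument \cite{KN}, \cite[\S3]{Ko2}, and Proudfoot's affine bundle \cite[\S2.3]{Pr}. Deletion--contraction sequences of this shape were constructed by Dancso, McBreen and Shende \cite{DMS} for multiplicative hypertoric varieties of graphs, and appear for hypertoric varieties of graphs in work of Law and Tong \cite[\S3.6]{LT}. The obstruction bundle of an abelian orbifold was computed in \cite{BCS,CH}; see also \cite{GHK,GH}. We prove all that we need of these. Our contribution is to run the deletion--contraction induction equivariantly on $U$, where it yields the presentation of every sector, and to join it to a direct computation of the product.

Sections~\ref{sec:hypertoric} and~\ref{sec:CR} fix notation for hypertoric varieties and Chen--Ruan cohomology. Section~\ref{sec:surjection} computes the sectors. Section~\ref{sec:comb} computes the product and proves the main theorem, and Section~\ref{sec:examples} gives two examples. The Appendix (Section~\ref{sec:appendix}) derives the obstruction bundle from its definition.

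\section{Background: hypertoric varieties}\label{sec:hypertoric}

Write $[n]=\{1,\dots,n\}$. Let $a_1,\dots,a_n\in\algt^d_\Z$ be nonzero vectors which generate the lattice. They define an exact sequence
\[
0\longrightarrow\algt\overset{\iota}{\longrightarrow}\algt^n\overset{\beta}{\longrightarrow}\algt^d\longrightarrow0,\qquad\beta(\varepsilon_i)=a_i,
\]
and a subtorus $T=\ker(T^n\to T^d)$ with Lie algebra $\algt$. Let $\{u_i\}$ be the basis dual to $\{\varepsilon_i\}$, let $\lambda_i=\iota^*u_i\in\algt^*$, and let $\chi_i=\exp\lambda_i$ be the corresponding character of $T$. Fix affine hyperplanes $H_i\subseteq(\algt^d)^*$ with normal vectors $a_i$. We require the arrangement $\mathcal H=\{H_i\}$ to be {\bf simple}: any $\ell$ of the hyperplanes which have a common point meet in codimension $\ell$.

For $S\subseteq[n]$, let $W_S\subseteq\algt^*$ be the span of $\{\lambda_i\}_{i\in S}$. We call $S$ {\bf spanning} if $W_S=\algt^*$.

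\begin{lemma}\label{lem:gale}
For $L\subseteq[n]$, the following are equivalent: $L^c$ is spanning; $\{a_i\}_{i\in L}$ is linearly independent; $\bigcap_{i\in L}H_i\neq\emptyset$.
\end{lemma}

\begin{proof}
The first two conditions both say that no nonzero vector of $\algt=\ker\beta$ is supported in $L$. The second implies the third by linear algebra, and the converse is simplicity.
\end{proof}

As a representation of $T$, the space $V=T^*\C^n$ is the sum of the planes $V_i=\C_{\chi_i}\oplus\C_{\chi_i^{-1}}$, with coordinates $q_i=(z_i,w_i)$. Consider the surjective quadratic map
\[
\nu:\C^2\to\R\oplus\C=\R^3,\qquad\nu(z,w)=\Big(\tfrac12\big(|z|^2-|w|^2\big),\ zw\Big).
\]
The hyperk\"ahler moment map is
\[
\mu=(\mu_\R,\mu_\C):V\to\R^3\otimes\algt^*,\qquad\mu(q)=\sum_{i=1}^n\nu(q_i)\otimes\lambda_i.
\]
Fix any regular value $\xi=(\alpha,\alpha_\C)$, and put $Z=\mu^{-1}(\xi)$. The {\bf hypertoric variety} is $M=T^*\C^n\mmod_\xi T=Z/T$. No relation between $\xi$ and $\mathcal H$ is assumed.

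\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item If $q\in Z$ and $q_i=0$, then $V_i\subseteq T_qZ$.
\item If $\xi\in\R^3\otimes W_S$, then $S$ is spanning.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $d\nu$ vanishes at the origin. For the second, surjectivity of $\nu$ gives a point $q\in Z$ with $q_i=0$ for all $i\notin S$. The image of $d\mu_q$ then lies in $\R^3\otimes W_S$, and $\xi$ is a regular value.
\end{proof}

For spanning $S$, the group $\Gamma_S=\bigcap_{i\in S}\ker\chi_i$ is finite. Let $\Gamma\subseteq T$ be the finite group generated by all these $\Gamma_S$. By Lemma~\ref{lem:gale}, this is the group used in \cite{GH}. For $q\in Z$, the set $S=\{i:q_i\ne0\}$ is spanning by Lemma~\ref{lem:regular}(2), and $q$ has stabilizer $\Gamma_S$. Hence $M$ is an orbifold, and the fixed set $Z^t$ is empty for $t\notin\Gamma$.

The tangent bundle of $M$ lifts to the $T$-equivariant bundle $\cT\to Z$ whose fiber $\cT_q$ is the orthogonal complement in $T_qZ$ of the tangent space to the orbit. This fiber is a complex subspace of $V$, and that is how the complex structure of $M$ is defined \cite{HKLR}.

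For a subgroup $H\subseteq T$ put $S(H)=\{i:\chi_i|_H=1\}$, and for $t\in T$ put $S(t)=\{i:\chi_i(t)=1\}$. Thus $Z^H$ is cut out of $Z$ by the equations $q_i=0$, $i\notin S(H)$.

\begin{lemma}\label{lem:tangent}
Over $Z^H$ we have $\cT=\cT^H\oplus\bigoplus_{i\notin S(H)}V_i$ as complex $T$-equivariant bundles.
\end{lemma}

\begin{proof}
Let $q\in Z^H$ and $i\notin S(H)$. Since $q_i=0$, the plane $V_i$ is tangent to $Z$ and orthogonal to the orbit of $q$. So $\cT_q\subseteq V$ contains all these planes. Their orthogonal complement in $V$ is $V^H$, so their orthogonal complement in $\cT_q$ is $\cT_q^H$.
\end{proof}

\section{Background: Chen--Ruan cohomology}\label{sec:CR}

\subsection{The Gysin sequence}
Let $G$ be a compact abelian Lie group, not necessarily connected. Put $R_G=H^*_G(pt)=\Sym(\algg^*_\Q)$, with linear forms in degree $2$. The Euler class of the line $\C_\chi$ is the weight of $\chi$ in $\algg^*_\Q$. For our torus,
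\begin{equation}\label{eq:R}
R:=R_T=\Q[u_1,\dots,u_n]/\langle\im\beta^*\rangle,\qquad u_i\mapsto\lambda_i.
\end{equation}

Let $X$ be a $G$-manifold, $N$ a complex representation of dimension $m$, and $f:X\to N$ a smooth equivariant map transverse to $0$. Let $j:D=f^{-1}(0)\hookrightarrow X$ be the inclusion. The Thom isomorphism gives a long exact sequence of $R_G$-modules
\begin{equation}\label{eq:gysin}
\cdots\to H_G^{*-2m}(D)\overset{j_*}{\longrightarrow}H^*_G(X)\to H^*_G(X\setminus D)\to\cdots,\qquad j_*(1)=e(N)\cdot1;
\end{equation}
see \cite[\S2]{AB}. In particular, $e(N)\cdot1=0$ if $f$ has no zeros.

\subsection{The Chen--Ruan product}
We spell out the definition of \cite{CR} for $M=Z/T$. The isotropy groups of $M$ are the stabilizers in $T$. So the orbifold of points equipped with an isotropy element is $\coprod_{t\in\Gamma}Z^t/T$, and the orbifold of points equipped with two such elements is $\coprod_{t_1,t_2\in\Gamma}Z^{\langle t_1,t_2\rangle}/T$. Since the action is locally free, the rational cohomology of these quotients is equivariant cohomology upstairs, and the same holds for Euler classes and Gysin maps.

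The {\bf logweight} $\theta_\chi(t)\in[0,1)$ of a character is defined by $\chi(t)=e^{2\pi\sqrt{-1}\,\theta_\chi(t)}$. We abbreviate $\theta_{\chi_i}$ to $\theta_i$. The {\bf age} of $t$ is the sum of its logweights on $\cT|_{Z^t}$, and
\[
H^*_{CR}(M)=\bigoplus_{t\in\Gamma}H_T^{*-2\age(t)}(Z^t).
\]
By Lemma~\ref{lem:tangent}, each $i\notin S(t)$ contributes $\theta_i(t)+(1-\theta_i(t))=1$ to the age, so
\begin{equation}\label{eq:age}
\age(t)=|S(t)^c|.
\end{equation}

Given $t_1,t_2\in\Gamma$, let $H=\langle t_1,t_2\rangle$. Let $\Sigma\to\PP^1$ be the smooth connected Galois $H$-cover with monodromy $t_1$, $t_2$, $(t_1t_2)^{-1}$ along positive loops around $0$, $1$, $\infty$, and unbranched elsewhere. The {\bf obstruction bundle} on $Z^H$ is
\[
E=\big(H^1(\Sigma,\cO_\Sigma)\otimes\cT|_{Z^H}\big)^H.
\]
The product of $x_1\in H_T^*(Z^{t_1})$ and $x_2\in H^*_T(Z^{t_2})$ is
\begin{equation}\label{eq:product}
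x_1\smile x_2=j_*\big(x_1|_{Z^H}\cdot x_2|_{Z^H}\cdot e(E)\big)\in H^*_T(Z^{t_1t_2}),
\end{equation}
where $j:Z^H\hookrightarrow Z^{t_1t_2}$ and the normal bundle has its complex orientation. Pairing \eqref{eq:product} with compactly supported classes gives the three-point integrals by which the product is written in \cite{CR}. The product is associative \cite{CR}.

\section{Surjection onto each sector}\label{sec:surjection}

In this section we show that $R\to H^*_T(Z^t)$ is surjective and find its kernel. Both statements are proved on the open set
\begin{equation}\label{eq:U}
U=\big\{z\in\C^n:\ \{i:z_i\neq0\}\text{ is spanning}\big\}.
\end{equation}

\begin{proposition}\label{prop:model}
The level set $Z$ is $T$-equivariantly homotopy equivalent to $U$.
\end{proposition}

\begin{proof}
\emph{Step 1: rotate.} Let $SU(2)$ act on the column $v=(z,\bar w)^{\mathsf T}$. This commutes with the circle action $(z,w)\mapsto(\tau z,\tau^{-1}w)$, which is $v\mapsto\tau v$. Since $\nu(z,w)$ is the first row of the traceless part of $vv^*$, the group $SU(2)$ acts on the values of $\nu$ through all of $SO(3)$. Acting on every $V_i$ at once, we may therefore replace $\xi$ by any rotation of it without changing the $T$-space $Z$.

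For each non-spanning $S$, Lemma~\ref{lem:regular}(2) gives an $X_S\in\algt$ which annihilates $W_S$ and has $\xi(X_S)\neq0$ in $\R^3$. Rotate so that none of these finitely many vectors lies on the axis $\R\oplus0$. Then $\alpha_\C\notin\C\otimes W_S$ for every non-spanning $S$. Put $Y=\mu_\C^{-1}(\alpha_\C)=\{\sum z_iw_i\lambda_i=\alpha_\C\}$. We have arranged that
\begin{equation}\label{eq:generic}
\{i:z_iw_i\neq0\}\text{ is spanning for every }(z,w)\in Y.
\end{equation}

\emph{Step 2: drop the real equation.} The additive group $\algt$ acts on $Y$, commuting with $T$, by $X*(z,w)=(e^{\lambda_i(X)}z_i,\,e^{-\lambda_i(X)}w_i)_i$. For $y=(z,w)\in Y$, the function
\[
f_y(X)=\tfrac14\sum_i\big(e^{2\lambda_i(X)}|z_i|^2+e^{-2\lambda_i(X)}|w_i|^2\big)-\alpha(X)
\]
has differential $\mu_\R(X*y)-\alpha$. By \eqref{eq:generic}, its Hessian is positive definite and it tends to $+\infty$ as $X\to\infty$. So it has a unique critical point $X(y)$, which is continuous in $y$ by the implicit function theorem. The map $y\mapsto X(y)$ is $T$-invariant and vanishes on $Z$. Hence $y\mapsto(sX(y))*y$, for $0\le s\le1$, is an equivariant deformation retraction of $Y$ onto $Z$.

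\emph{Step 3: forget $w$.} By \eqref{eq:generic}, the projection $(z,w)\mapsto z$ maps $Y$ into $U$. For $z\in U$, the linear map $w\mapsto\sum z_iw_i\lambda_i$ is onto $\C\otimes\algt^*$. So the fiber over $z$ is a nonempty affine space, and its point of least norm depends continuously and equivariantly on $z$. Straight lines in the fibers retract $Y$ equivariantly onto this section, which is a copy of $U$.
\end{proof}

For the induction, let $G$ be any compact abelian Lie group, and let $\chi_1,\dots,\chi_n$ be any characters of $G$, with weights $\lambda_i\in\algg^*_\Q$. Call $S$ spanning if $\{\lambda_i\}_{i\in S}$ spans $\algg^*$, and define the $G$-space $U$ by \eqref{eq:U}. It may be empty. Write $\lambda_L=\prod_{i\in L}\lambda_i$, with $\lambda_\emptyset=1$, and put
\[
I=\big\langle\lambda_L\ \big|\ L\subseteq[n],\ [n]\setminus L\text{ is not spanning}\big\rangle\subseteq R_G.
\]

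\begin{theorem}\label{thm:U}
The map $R_G\to H^*_G(U)$, $r\mapsto r\cdot1$, is surjective with kernel $I$.
\end{theorem}

\begin{proof}
If $[n]\setminus L$ is not spanning, then $(z_i)_{i\in L}$ has no zeros on $U$, so $\lambda_L\cdot1=0$. Thus $I$ lies in the kernel.

Suppose first that every $\lambda_i$ is zero; this includes the case $n=0$. If $\algg=0$, then $U=\C^n$ and $I=0$. If $\algg\neq0$, then $U=\emptyset$ and $I=R_G$. The theorem holds in both cases.

We now argue by induction on $n$, and may assume $\lambda_n\ne0$. Let $K=\ker\chi_n$, so that $G/K=S^1$ and $R_K=R_G/\langle\lambda_n\rangle$. Let $U''$ and $I''\subseteq R_G$ be the space and ideal given by $\chi_1,\dots,\chi_{n-1}$ as characters of $G$ (the {\bf deletion}). Let $U'$ and $I'\subseteq R_K$ be those given by their restrictions to $K$ (the {\bf contraction}). A set $S\subseteq[n-1]$ is spanning for $K$ exactly when $S\cup\{n\}$ is spanning for $G$. Therefore
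\[
U\cap\{z_n=0\}=U'',\qquad U\cap\{z_n\ne0\}=U'\times\C^*.
\]
Likewise, sorting the generators $\lambda_L$ of $I$ according to whether $n\in L$ shows that
\begin{equation}\label{eq:ideals}
\lambda_nI''\subseteq I,\qquad\text{and the image of $I$ in $R_K$ is $I'$.}
\end{equation}

Since $\C^*$ retracts equivariantly onto $G/K$, we have $H^*_G(U'\times\C^*)=H^*_K(U')$. Apply \eqref{eq:gysin} to $z_n:U\to\C_{\chi_n}$. By induction the two outer terms are $R_G/I''$ and $R_K/I'$. Both lie in even degrees, so the connecting maps vanish, and
\begin{equation}\label{eq:ses}
0\longrightarrow R_G/I''\overset{j_*}{\longrightarrow}H^*_G(U)\longrightarrow R_K/I'\longrightarrow0
\end{equation}
is exact. Here $j_*(r)=\lambda_nr\cdot1$, and the second map sends $r\cdot1$ to the class of $r$. So $R_G\cdot1$ contains the image of $j_*$ and maps onto $R_K/I'$. Hence it is all of $H^*_G(U)$.

Finally, suppose $r\cdot1=0$. Then $r$ maps into $I'$, so by \eqref{eq:ideals} we can write $r\equiv\lambda_nr''\pmod I$ with $r''\in R_G$. Now $j_*(r'')=r\cdot1=0$, so $r''\in I''$ by \eqref{eq:ses}. By \eqref{eq:ideals} again, $r\in I$.
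\end{proof}

Returning to $M$, let $1_t$ denote the unit of $H^*_T(Z^t)$, which is zero if $Z^t$ is empty.

\begin{corollary}\label{cor:sector}
For every $t\in T$, the map $R\to H^*_T(Z^t)$, $r\mapsto r1_t$, is surjective with kernel
\[
I_t=\Big\langle\lambda_L\ \Big|\ L\subseteq S(t),\ \bigcap_{i\in L\cup S(t)^c}H_i=\emptyset\Big\rangle.
\]
\end{corollary}

\begin{proof}
An equivariant homotopy equivalence restricts to one between fixed sets, so $H^*_T(Z^t)\cong H^*_T(U^t)$ as $R$-algebras. The set $U^t$ is the space \eqref{eq:U} for the characters $\{\chi_i\}_{i\in S(t)}$ of $T$, so Theorem~\ref{thm:U} applies. By Lemma~\ref{lem:gale}, the set $S(t)\setminus L$ fails to be spanning exactly when the displayed intersection is empty.
\end{proof}

\section{The combinatorial description of $H^*_{CR}(M)$}\label{sec:comb}

We can now state the theorem in full. For $t_1,t_2\in\Gamma$, partition $S(t_1)^c\cap S(t_2)^c$ into three sets $A$, $B$, $C$, depending on $(t_1,t_2)$, as follows:
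\[
\theta_i(t_1)+\theta_i(t_2)\quad
\begin{cases}
=1&\text{for }i\in A,\\
<1&\text{for }i\in B,\\
>1&\text{for }i\in C.
\end{cases}
\]
Since $\theta_i(t_1t_2)$ is the fractional part of this sum, these are the sets $A(t_1,t_2)$, $B(t_1,t_2)$, $C(t_1,t_2)$ of \cite{GH}. Put
\[
c(t_1,t_2)=(-1)^{|A|+|B|}\prod_{i\in A}u_i^2\prod_{i\in B\sqcup C}u_i.
\]

\begin{theorem}[{\cite[Theorem 5.1]{GH}}]\label{thm:main}
Let $M=T^*\C^n\mmod_{(\alpha,\alpha_\C)}T$, where $(\alpha,\alpha_\C)$ is any regular value, and let $\mathcal H$ be any simple arrangement with normal vectors $a_1,\dots,a_n$. Give $u_i$ degree $2$ and $\gamma_t$ degree $2|S(t)^c|$. Then, as graded rings,
\[
H^*_{CR}(M)\cong\Q[u_1,\dots,u_n][\{\gamma_t\}_{t\in\Gamma}]\Big/\big(\mathcal I+\mathcal J+\mathcal K+\langle\gamma_{\id}-1\rangle\big),
\]
where
\begin{align*}
\mathcal I&=\big\langle\gamma_{t_1}\gamma_{t_2}-c(t_1,t_2)\,\gamma_{t_1t_2}\ \big|\ t_1,t_2\in\Gamma\big\rangle,\\
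\mathcal J&=\langle\im\beta^*\rangle,\\
\mathcal K&=\Big\langle\gamma_t\prod_{i\in L}u_i\ \Big|\ t\in\Gamma,\ L\subseteq S(t),\ \bigcap_{i\in L}H_i\cap\bigcap_{j\in S(t)^c}H_j=\emptyset\Big\rangle,
\end{align*}
and $L$ is allowed to be empty.
\end{theorem}

Corollary~\ref{cor:sector} accounts for $\mathcal K$. It remains to find the product. We regard $c(t_1,t_2)$ as an element of $R$ by \eqref{eq:R}.

\begin{proposition}\label{prop:product}
For $t_1,t_2\in\Gamma$ and $r_1,r_2\in R$,
\[
(r_11_{t_1})\smile(r_21_{t_2})=r_1r_2\,c(t_1,t_2)\,1_{t_1t_2}.
\]
\end{proposition}

\begin{proof}
Let $H=\langle t_1,t_2\rangle$. By Lemma~\ref{lem:obstruction} in the Appendix, $E$ is the sum of the $H$-isotypic components of $\cT|_{Z^H}$ whose character satisfies $\theta_\chi(t_1)+\theta_\chi(t_2)>1$. By Lemma~\ref{lem:tangent}, we need only examine the lines $\C_{\chi_i^{\pm1}}$. The inequality forces both logweights to be nonzero, so $i\in A\sqcup B\sqcup C$. For such $i$, passing from $\chi_i$ to $\chi_i^{-1}$ changes the sum $s$ of the two logweights to $2-s$. Thus
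\[
E\cong\bigoplus_{i\in B}\C_{\chi_i^{-1}}\oplus\bigoplus_{i\in C}\C_{\chi_i},\qquad e(E)=\prod_{i\in B}(-\lambda_i)\prod_{i\in C}\lambda_i.
\]

Next, $A=S(t_1t_2)\setminus S(H)$, so $Z^H$ is the zero set of
\[
(q_i)_{i\in A}:Z^{t_1t_2}\to\bigoplus_{i\in A}V_i.
\]
At a zero, each $V_i$ with $i\in A$ is tangent to $Z$ by Lemma~\ref{lem:regular}(1) and is fixed by $t_1t_2$, so it is tangent to $Z^{t_1t_2}$. The map is therefore transverse to $0$, and it respects the complex orientation of the normal bundle by Lemma~\ref{lem:tangent}. By \eqref{eq:gysin},
\[
j_*(1)=\prod_{i\in A}(-\lambda_i^2)\,1_{t_1t_2}.
\]
This includes the case of empty $Z^H$, when both sides vanish. Substitute into \eqref{eq:product} and use the $R$-linearity of $j_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:sector}, $H^*_{CR}(M)=\bigoplus_{t\in\Gamma}(R/I_t)\,1_t$. By Proposition~\ref{prop:product}, this ring is commutative with unit $1_{\id}$. The assignments $u_i\mapsto\lambda_i1_{\id}$ and $\gamma_t\mapsto1_t$ define a ring homomorphism
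\[
\Phi:\Q[u_1,\dots,u_n][\{\gamma_t\}_{t\in\Gamma}]\longrightarrow H^*_{CR}(M),
\]
which is graded by \eqref{eq:age}. It sends $r\gamma_t$ to $r1_t$, so it is surjective. It kills $\gamma_{\id}-1$, and it kills $\mathcal I$, $\mathcal J$ and $\mathcal K$ by Proposition~\ref{prop:product}, \eqref{eq:R} and Corollary~\ref{cor:sector} respectively.

Conversely, modulo $\mathcal I+\mathcal J+\langle\gamma_{\id}-1\rangle$ every element has the form $\sum_tr_t\gamma_t$ with $r_t\in R$. If its image $\sum_tr_t1_t$ is zero, then $r_t\in I_t$ for each $t$, and so the element lies in $\mathcal K$ modulo $\mathcal J$.
\end{proof}

The surjectivity theorem \cite[Theorem 1.1]{GH}, which is a step in the original proof, comes out of the same computation.

\begin{corollary}
Restriction to $Z$ is a surjective ring homomorphism from the inertial cohomology $NH^{*,\Gamma}_T(V)=\bigoplus_{t\in\Gamma}H^*_T(V^t)$ onto $H^*_{CR}(M)$.
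\end{corollary}

\begin{proof}
The inertial product \cite{GHK} is \eqref{eq:product} with $V$ in place of $Z$. There $E$ is defined as the sum of the isotypic components of the normal bundle of $V^H$ on which the logweights of $t_1,t_2,(t_1t_2)^{-1}$ add up to $2$. Equivalently, those of $t_1$ and $t_2$ add up to more than $1$. So the proof of Proposition~\ref{prop:product} applies to $V$ and gives the same structure constants. Each $H^*_T(V^t)$ is free over $R$ on its unit, which restricts to $1_t$, and Corollary~\ref{cor:sector} gives surjectivity.
\end{proof}

\begin{remark}
We did not use the assumption $\lambda_i\neq0$ made in \cite{GH}, nor the connectedness of $T$. The theorem therefore also holds when the $a_i$ span $\algt^d$ without generating its lattice.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A nonzero obstruction bundle}
Take $a_1=(-3,-3)$, $a_2=(1,0)$, $a_3=(0,1)$. Then $T=S^1$ acts with weights $1,3,3$, and $\mathcal J$ gives $u_2=u_3=3u$, where $u=u_1$. The group $\Gamma$ is generated by $\zeta=e^{2\pi\sqrt{-1}/3}$, and $S(\zeta)=S(\zeta^2)=\{2,3\}$. So $\gamma=\gamma_\zeta$ and $\gamma'=\gamma_{\zeta^2}$ have degree $2$. The index $1$ belongs to $B$ for the pair $(\zeta,\zeta)$, to $C$ for $(\zeta^2,\zeta^2)$, and to $A$ for $(\zeta,\zeta^2)$. Hence
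\[
H^*_{CR}(M)\cong\Q[u,\gamma,\gamma']\big/\big\langle u^3,\ u^2\gamma,\ u^2\gamma',\ \gamma^2+u\gamma',\ \gamma'^2-u\gamma,\ \gamma\gamma'+u^2\big\rangle.
\]
The orbifold Poincar\'e polynomial is $1+3s^2+3s^4$.

\subsection{One step of the induction}
Let $T^2$ act with weights $x+y$, $x-y$, $x$, $y$, as in \cite[\S6.2]{GH}. Deleting the last weight gives $I''=\langle x,y\rangle^2$, and contracting it gives $I'=\langle x^3\rangle\subseteq\Q[x]$. By \eqref{eq:ses}, the untwisted sector has Poincar\'e polynomial
\[
s^2(1+2s^2)+(1+s^2+s^4)=1+2s^2+3s^4.
\]
The only other element of $\Gamma$ is $t=(-1,-1)$, for which $S(t)=\{1,2\}$ and $I_t=\langle x,y\rangle$. It adds one class in degree $4$. The total $1+2s^2+4s^4$ agrees with \cite{GH}.

\section{Appendix: the obstruction bundle}\label{sec:appendix}

The following standard fact (see \cite{BCS,CH}) was used in Proposition~\ref{prop:product}. Its proof depends only on the definitions in Section~\ref{sec:CR}.

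\begin{lemma}\label{lem:obstruction}
Let $\cT|_{Z^H}=\bigoplus_\chi\cT_\chi$ be the decomposition into isotypic components for $H=\langle t_1,t_2\rangle$. Then $E$ is isomorphic to the sum of the $\cT_\chi$ with $\theta_\chi(t_1)+\theta_\chi(t_2)>1$.
\end{lemma}

\begin{proof}
We have $E=\bigoplus_\chi F_\chi\otimes\cT_\chi$, where $F_\chi$ is the vector space $(H^1(\Sigma,\cO_\Sigma)\otimes\C_\chi)^H$. The map $\Sigma\to\PP^1$ is finite and taking $H$-invariants is exact. Hence $F_\chi=H^1(\PP^1,\mathcal F)$, where the sections of $\mathcal F$ over an open set are the holomorphic functions $f$ on its preimage with $f(hp)=\chi(h)f(p)$ for all $h\in H$.

Put $b_1=\theta_\chi(t_1)$ and $b_2=\theta_\chi(t_2)$, and let $x$ be the coordinate on $\PP^1$. The multivalued function $f_0=x^{b_1}(x-1)^{b_2}$ is multiplied by $\chi(t_1)$ and $\chi(t_2)$ along the loops around $0$ and $1$. So it defines a single-valued function on the part of $\Sigma$ over $\PP^1\setminus\{0,1,\infty\}$, which transforms by $\chi$ and has no zeros there.

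The sections of $\mathcal F$ are therefore the products $f_0\,g(x)$, with $g$ holomorphic away from $0,1,\infty$, which are bounded near these three points. Since $0\le b_1,b_2<1$, boundedness at $0$ and $1$ means that $g$ is holomorphic there. Boundedness at $\infty$ means that $g$ vanishes there to order at least $m=\lceil b_1+b_2\rceil\in\{0,1,2\}$. Thus $\mathcal F\cong\cO(-m)$. Its $H^1$ is one-dimensional if $m=2$, that is, if $b_1+b_2>1$, and is zero otherwise.
\end{proof}

\end{document}
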